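# On Even Directed Circuits in Regular Oriented Matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a digraph has a directed cycle of even length can be decided in polynomial time, by a theorem of Robertson, Seymour, and Thomas and of McCuaig. Heuer, Steiner, and Wiederrecht (2020) extended the problem to regular oriented matroids and left its complexity open. Their central case is the dual problem: does a digraph have a *directed bond* of even size? We prove that this problem is NP-complete, even for simple digraphs whose directed paths have at most two edges. Hence the even-cycle theorem does not extend to regular matroids unless P = NP. The proof uses a variant of SAT in which the clauses containing each variable are consecutive. The same construction shows that recognizing non-even regular oriented matroids is coNP-complete, and it settles the corresponding question for every modulus and residue. We complement these results with an $O(n^km)$-time algorithm for acyclic digraphs with $n$ vertices, $m$ edges, and $k$ sinks.

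## 1. Introduction

The even cycle problem asks whether a digraph contains a directed cycle of even length. It is equivalent to Pólya's permanent problem and to the recognition of Pfaffian bipartite graphs [7, 11]. After being open for many years, it was shown to be solvable in polynomial time [7, 8].

The problem has a natural formulation for matrices. A *directed circuit* of a real matrix is a minimal linearly dependent set of columns whose dependency has only positive coefficients. The directed cycles of a digraph are the directed circuits of its incidence matrix. That matrix is totally unimodular, and many algorithms for networks extend to all totally unimodular matrices, that is, to *regular oriented matroids*. Heuer, Steiner, and Wiederrecht [5] initiated the study of even directed circuits in this setting.

Besides the cycle matroids of digraphs, the basic regular oriented matroids are their duals, the *bond matroids*. Heuer et al. obtained a forbidden-minor theorem for this case, but its complexity remained open. We show that it is NP-complete.

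**Our contributions.** Digraphs may have parallel edges, and connectivity always refers to the underlying undirected graph. Let $D=(V,E)$ be connected. A set $S\subseteq V$ is *closed* if no edge enters it, and $\delta(S)$ denotes the set of edges leaving it. If $S$ is closed and both $S$ and $T=V\setminus S$ are nonempty and connected, then $\delta(S)$ is a *directed bond* with *sides* $(S,T)$. The problem EVEN DIBOND asks whether $D$ has a directed bond with an even number of edges.

The directed bonds are the directed circuits of the bond matroid $M^*(D)$. A totally unimodular matrix representing $M^*(D)$ is computable in polynomial time: take the signed fundamental cycles of a spanning tree as its rows.

An *odd dijoin* is an edge set that meets every directed bond in an odd number of edges. More generally, a regular oriented matroid is *non-even* if some set of elements meets every directed circuit in an odd number of elements.

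Our first result is that EVEN DIBOND is NP-complete, and hence so is the even directed circuit problem for totally unimodular matrices. Section 2 introduces the variant of SAT that we use, Section 3.1 gives the reduction, and Section 3.2 restricts the digraphs.

The construction has two further consequences. Deciding whether an odd dijoin exists is coNP-complete, and even the smallest forbidden minor of [5] is NP-hard to detect (Section 3.3). For fixed $d\ge2$ and $r$, detecting a directed bond of size $r$ modulo $d$ is NP-complete, with the single exception of odd size (Section 3.4).

Our second result is an $O(n^km)$-time algorithm for acyclic digraphs with $k$ sinks, or with $k$ sources (Section 4). Hard instances therefore need many of both.

**Related work.** Our reduction adapts an idea of Agarwal, Aronov, Geft, and Halperin [1]. They proved that it is NP-complete to split a planar assembly into two connected parts by one translation. Such a split resembles a directed bond: one side is closed under a blocking relation, and both sides are connected. In their proof a variable is true when it lies on the moving side. Connectivity of that side enforces the positive clauses, and connectivity of the other side enforces the negative ones. An adjacency condition on the formula keeps the gadgets from interfering.

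We use the same encoding with a different adjacency condition. Related encodings occur for partitions into connected parts containing prescribed terminals [6]. The new difficulty is that nothing can be prescribed in EVEN DIBOND. The digraph has exponentially many unintended bonds, and every one of them must be odd.

Seymour and Thomassen [9] characterized non-even digraphs by forbidden subgraphs. Heuer et al. [5] proved the analogue for bond matroids. For regular oriented matroids they also showed that detecting even directed circuits is polynomially equivalent to recognizing non-evenness, and that odd directed circuits can be detected in polynomial time. Their exponential lower bound concerns circuit oracles. It holds even for cycle matroids, so it does not apply to explicit inputs.

For planar digraphs, EVEN DIBOND is dual to the even cycle problem and is therefore polynomial [10]. Recent work on digraphs treats shortest even cycles [2] and packings of even cycles [4]. Without the requirement of connected sides, parity-constrained cut problems are tractable by submodular minimization [3]. We know of no earlier hardness result for EVEN DIBOND.

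## 2. Monotone SAT with Consecutive Occurrences

A clause is *positive* if it has no negated variable, and *negative* if all its variables are negated.

**MONOTONE SAT WITH CONSECUTIVE OCCURRENCES (MSAT-CO).** An instance $\phi$ is a list of positive clauses $P_1,\dots,P_p$ and a list of negative clauses $N_1,\dots,N_q$. For every variable, the clauses containing it form a nonempty interval in each list. The question is whether $\phi$ is satisfiable.

We impose two further conditions.

- **A1.** We have $p,q\ge3$, $P_1=(y\lor z)$, and $N_1=(\lnot y\lor\lnot z)$, where $y$ and $z$ occur nowhere else.
- **A2.** Every variable occurs in exactly one positive clause.

**Theorem 1.** *MSAT-CO is NP-complete, even under A1 and A2.*

*Proof.* Membership in NP is clear. Let $\psi$ be a 3-SAT formula. Add the clause $(v\lor\lnot v)$ for each of its variables $v$, so that every literal occurs.

Create a variable $f_\ell$ for each literal $\ell$, and a variable $t_o$ for each occurrence $o$ of a literal in a clause. The positive clauses are

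- $(f_v\lor f_{\lnot v})$ for each variable $v$ of $\psi$, and
- $\bigvee_{o\in C}t_o$ for each clause $C$ of $\psi$.

The negative clauses are $(\lnot f_\ell\lor\lnot t_o)$ for each occurrence $o$ of each literal $\ell$, listed in groups according to $\ell$. Finally, put the two clauses of A1 at the front of the lists. The result $\phi$ is an instance of MSAT-CO satisfying A1 and A2.

Given a satisfying assignment of $\psi$, make $f_\ell$ true exactly when $\ell$ is false, and $t_o$ true exactly when the literal at $o$ is true. Make $y$ true and $z$ false. This satisfies $\phi$.

Conversely, take a satisfying assignment of $\phi$. For each $v$, at most one of $f_v,f_{\lnot v}$ is false. So some assignment of $\psi$ makes $\ell$ true whenever $f_\ell$ is false. Each clause of $\psi$ has an occurrence $o$, of some literal $\ell$, with $t_o$ true. Then $f_\ell$ is false, so the clause is satisfied. ∎

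## 3. Hardness of Finding an Even Directed Bond

A proposed directed bond, or directed circuit of a matrix, can be checked in polynomial time, so both problems are in NP.

Write $w(v)=\deg^+(v)-\deg^-(v)$ and $w(S)=\sum_{v\in S}w(v)$. For every closed set $S$ with complement $T$,

$$|\delta(S)|=w(S)=-w(T).\tag{1}$$

### 3.1. The Two-Ring Construction

Let $\phi$ be an instance of MSAT-CO satisfying A1 and A2. We build an acyclic digraph $D=D(\phi)$. Its vertices are a set $A$ of sources, the variables of $\phi$, and a set $B$ of sinks. A variable will be true exactly when it lies on the closed side of the bond.

**The clause gadget.** The set $A$ consists of *joints* $a_1,\dots,a_p$, with $a_0=a_p$, and *private* sources $a'_1,\dots,a'_p$. The clause $P_i$ is represented by the *block*

$$A_i=\{a_{i-1},a'_i,a_i\}.$$

Thus the blocks form a ring in which neighboring blocks share a joint. We add an edge from each vertex of $A_i$ to each variable of $P_i$.

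Symmetrically, $B$ is a ring of blocks $B_j=\{b_{j-1},b'_j,b_j\}$ for $1\le j\le q$, with $b_0=b_q$. We add an edge from each variable of $N_j$ to each vertex of $B_j$. An edge required by two clauses is added only once.

By A1, no variable occurs in all clauses of a list. Since its occurrences are consecutive, its in-degree and out-degree are both odd. Hence $w(x)$ is even for every variable $x$.

**The complete construction.** Add an edge from every source to every sink. Then correct the degrees in two steps:

1. For each source $a\ne a_0$ of even degree, add a copy of the edge $ab_0$.
2. For each sink $b$ that now has even degree, add a copy of the edge $a_0b$.

Now all sinks and all sources other than $a_0$ have odd degree. Since $w(V)=0$ and $|A|+|B|$ is even, so does $a_0$. By (1), every directed bond with sides $(S,T)$ satisfies

$$
\begin{aligned}
|\delta(S)|&\equiv|S\cap A|\pmod2&&\text{if }S\cap B=\emptyset,\\
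|\delta(S)|&\equiv|T\cap B|\pmod2&&\text{if }T\cap A=\emptyset.
\end{aligned}\tag{2}
$$

One of these two cases always applies.

**Lemma 2.** *If $S$ is closed and $T=V\setminus S$, then $S\cap B=\emptyset$ or $T\cap A=\emptyset$.*

*Proof.* A closed set containing a sink contains all its in-neighbors, and these include every source. ∎

The next lemma is the reason for requiring consecutive occurrences. For $S\subseteq V$, let $I(S)$ be the set of indices $i$ such that $P_i$ has a variable in $S$.

**Lemma 3.** *Let $S$ be nonempty, closed, connected, and disjoint from $B$. Then either $S$ is a single source, or $I(S)$ is a nonempty cyclic interval and*

$$S\cap A=\bigcup_{i\in I(S)}A_i.$$

*In particular, $A\subseteq S$ if and only if every positive clause has a variable in $S$.*

*Proof.* If $S$ contains no variable, it is a single source, because sources are pairwise nonadjacent.

Otherwise, connectivity implies that every source in $S$ is adjacent to a variable in $S$. Since $S$ is closed, it also contains every in-neighbor of its variables. This proves the displayed equality.

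Split $I(S)$ into maximal cyclic intervals. Blocks from different intervals are disjoint. The clauses containing a given variable are consecutive, so all in-neighbors of a variable in $S$ lie in the blocks of one interval. Two or more intervals would therefore disconnect $S$.

The last statement follows because each block has a private source. ∎

The proof does not use A2. It therefore applies, with all edges reversed, to a side $T$ disjoint from $A$, the blocks $B_j$, and the negative clauses.

**Lemma 4.** *If $D$ has an even directed bond, then $\phi$ is satisfiable.*

*Proof.* Let $(S,T)$ be the sides of the bond. By Lemma 2 and symmetry, assume that $S\cap B=\emptyset$. Then $|S\cap A|$ is even by (2).

A single source is an odd set. So is the union of a proper cyclic interval of $j$ blocks, which has $2j+1$ vertices. By Lemma 3, the only remaining possibility is that $A\subseteq S$ and every positive clause has a variable in $S$.

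Now $T\cap A=\emptyset$ and $B\subseteq T$. By the reversed form of Lemma 3, every negative clause has a variable in $T$. Making the variables in $S$ true and those in $T$ false satisfies $\phi$. ∎

**Lemma 5.** *Let $X$ be the set of true variables in a satisfying assignment of $\phi$. Then $\delta(A\cup X)$ is an even directed bond.*

*Proof.* The set $S=A\cup X$ is closed. The vertices of each block $A_i$ have a common neighbor in $X$, consecutive blocks intersect, and every variable has a neighbor in $A$. Hence $S$ is connected. In the same way, $B$ together with the false variables is connected. By (2), $|\delta(S)|\equiv|A|=2p\equiv0\pmod 2$. ∎

The construction takes polynomial time, so Theorem 1 and Lemmas 4 and 5 give our main result.

**Theorem 6.** *EVEN DIBOND is NP-complete. Consequently, it is NP-complete to decide whether a regular oriented matroid, given by a totally unimodular matrix, has an even directed circuit.*

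### 3.2. The Simple and Bipartite Constructions

Two small changes to $D$ give hardness on restricted inputs.

**Theorem 7.** *EVEN DIBOND remains NP-complete on each of the following classes:*

1. *simple acyclic digraphs whose directed paths have at most two edges;*
2. *digraphs, possibly with parallel edges, in which every vertex is a source or a sink.*

*Proof.* (1) The only parallel edges of $D$ join a source $a$ to a sink $b$. Keep one copy of $ab$ and replace each other copy by a path $a\to c\to b$ through a new vertex $c$.

A directed bond of $D$ extends to the new digraph by placing $c$ on the side of $b$. Conversely, take a directed bond of the new digraph and delete the new vertices from its sides. Each $c$ shares its side with $a$ or $b$, and the edge $ab$ is present, so both sides stay nonempty and connected. Both operations preserve the size of the bond.

(2) Replace each variable $x$ by a sink $x^-$, which receives the edges entering $x$, and a source $x^+$, which emits the edges leaving $x$. Add two parallel edges from $x^+$ to $x^-$. Both new vertices have odd degree.

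The directed bonds that separate no pair $x^+,x^-$ are exactly the directed bonds of $D$. Any other directed bond has $x^+\in S$ and $x^-\in T$ for some $x$. Lemma 2 still holds for the original sets $A$ and $B$. If $S\cap B=\emptyset$, then $x^+$ has no neighbor in $S$, so $S=\{x^+\}$. If $T\cap A=\emptyset$, then likewise $T=\{x^-\}$. In both cases the bond is odd. ∎

### 3.3. Odd Dijoins and Forbidden Minors

Heuer et al. [5] define *generalized butterfly minors* (GB-minors) of oriented matroids. We need the following facts from their paper.

- A GB-minor of $M^*(D)$ results from contracting any edge of $D$, or from deleting an edge $uv$ when there is another directed path from $u$ to $v$.
- Let $\vec K_{s,t}$ be the complete bipartite graph directed from its $s$-vertex class to its $t$-vertex class. Then $D$ has an odd dijoin if and only if $M^*(D)$ has no GB-minor isomorphic to $M^*(\vec K_{s,t})$ with $s,t\ge2$ and $s+t$ odd.

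**Theorem 8.** *Deciding whether a digraph has an odd dijoin is coNP-complete, and so is deciding whether a regular oriented matroid, given by a totally unimodular matrix, is non-even. Moreover, it is NP-hard to decide whether $M^*(D)$ has the fixed GB-minor $M^*(\vec K_{2,3})$.*

*Proof.* Non-evenness is the solvability of a linear system over $\mathbb F_2$, with one unknown per element and one equation per directed circuit. An unsolvable system in $m$ unknowns has an unsolvable subsystem of at most $m+1$ equations. This proves membership in coNP.

If $\phi$ is unsatisfiable, every directed bond of $D(\phi)$ is odd. The whole edge set is then an odd dijoin, and $M^*(\vec K_{2,3})$ is not a GB-minor.

Suppose that $\phi$ is satisfiable. Choose a true variable $x_i$ in each $P_i$ and make all other variables false. The assignment remains satisfying, and the $x_i$ are distinct by A2. Set

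$$S=A\cup\{x_1,\dots,x_p\},\qquad U_i=\{a'_i,x_i\},\qquad C=S\setminus(U_1\cup U_2\cup\{a_1\}).$$

Consider the five sets

$$S,\qquad S\setminus U_1,\qquad S\setminus U_2,\qquad C,\qquad\{a_1\}.$$

The first defines a directed bond by Lemma 5. The other four are closed and connected, by A2 and since $p\ge3$. Their complements contain a source and all sinks, so they are connected too. Hence all five sets define directed bonds.

Every vertex lies in an even number of the five sets, so every edge lies in an even number of the five bonds. No edge set can therefore meet all five bonds oddly, and $D(\phi)$ has no odd dijoin.

For the last claim, contract the connected sets $C$, $U_1$, $U_2$, and $V\setminus S$ to vertices $c,u_1,u_2,t$. Delete surplus parallel edges. Delete also $ct$ and $a_1t$, which are bypassed through $u_1$. The remaining edges are

$$cu_1,\quad cu_2,\quad a_1u_1,\quad a_1u_2,\quad u_1t,\quad u_2t.$$

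Replacing $u_1t$ by $tu_2$, and $u_2t$ by $tu_1$, preserves all signed cycles and hence the oriented bond matroid. The result is $\vec K_{3,2}$. Reversing all edges also preserves the oriented matroid and gives $\vec K_{2,3}$. ∎

### 3.4. Other Residues

**Theorem 9.** *Fix integers $d\ge2$ and $0\le r<d$ with $(d,r)\ne(2,1)$. It is NP-complete to decide whether a digraph has a directed bond whose size is congruent to $r$ modulo $d$.*

The excluded case is polynomial [5], so this completes the classification.

*Proof.* All congruences are modulo $d$. Let $\alpha=1$ if $r\ne1$, and $\alpha=-1$ otherwise. Then $\alpha\not\equiv0$ and $\alpha\not\equiv r$. Choose $0\le\rho<d$ with $\alpha\rho\equiv r$.

Repeat the construction of Section 3.1 with $d-1$ private vertices in each block, except that $A_1$ and $B_1$ have $d-1+\rho$. Then $|A|\equiv|B|\equiv\rho$. The union of a nonempty proper cyclic interval of blocks has size congruent to $1+\rho$ if it includes the first block, and to $1$ otherwise. By A1, every variable therefore has $w(x)\equiv0$.

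In the degree correction, add copies of the same edges as before until every source other than $a_0$, and then every sink, has degree congruent to $\alpha$. From $w(V)=0$ and $|A|\equiv|B|$ we also get $w(a_0)\equiv\alpha$.

Lemmas 2 and 3 hold unchanged. Consider a directed bond, and assume by symmetry that $S\cap B=\emptyset$. Its size is congruent to $\alpha|S\cap A|$. If $A\not\subseteq S$, this is $\alpha$ or $\alpha+r$, and neither is congruent to $r$. If $A\subseteq S$, it is $\alpha\rho\equiv r$.

Thus the bonds of residue $r$ are exactly those with $A\subseteq S$ and $B\subseteq T$. As in Lemmas 4 and 5, such a bond exists if and only if $\phi$ is satisfiable. ∎

## 4. Polynomial-Time Algorithm for Digraphs with Few Sinks

Contracting the strong components of a digraph does not change its directed bonds. We may therefore restrict attention to acyclic digraphs.

**Theorem 10.** *Let $D$ be a connected acyclic digraph with $n$ vertices, $m$ edges, and $k$ sinks. In $O(n^km)$ time one can find an even directed bond of $D$ or report that none exists. By reversing the edges, the same bound holds for $k$ sources.*

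For $W\subseteq V$, let $R(W)$ be the set of vertices reachable from $W$, including $W$. This is the counterpart of the collision set in [1]. The following lemma shows that a few vertices determine some even bond, in the spirit of [3].

**Lemma 11.** *Among the even directed bonds, choose one whose closed side $S$ is inclusion-maximal. There is a set $W$ with $1\le|W|\le k$ such that $R(W)$ is connected and $S$ is a component of $D-R(W)$.*

*Proof.* Let $T=V\setminus S$, and let $h$ be the number of sinks of $D$ in $T$. Every vertex of $T$ reaches one of these sinks.

Join two of these sinks when some vertex of $T$ reaches both. The resulting graph is connected, because $T$ is connected and the tail of an edge reaches every sink that its head reaches. Let $W_0$ contain one witnessing vertex for each edge of a spanning tree of this graph. If $h=1$, let $W_0$ consist of the sink itself.

The set $T_0=R(W_0)\subseteq T$ is connected and contains all $h$ sinks. Consequently, every set between $T_0$ and $T$ with no leaving edge is connected.

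Let $Z$ be the set of vertices of $T\setminus T_0$ that have a neighbor in $S$. If $Z=\emptyset$, take $W=W_0$.

Otherwise, for each nonempty $Y\subseteq Z$, let $L(Y)$ be the set of vertices of $T$ that reach $Y$. The set $S\cup L(Y)$ is closed, connected, and disjoint from $T_0$. Its complement is therefore connected, and it defines a directed bond. This bond is odd by the maximality of $S$, so $w(L(Y))$ is odd by (1). There are $2^{|Z|}-1$ choices of $Y$, and hence

$$\sum_{\emptyset\ne Y\subseteq Z}w(L(Y))\equiv1\pmod2.$$

A vertex of $T$ that reaches exactly $j$ vertices of $Z$ is counted $2^{|Z|}-2^{|Z|-j}$ times in this sum. This number is odd only when $j=|Z|$. So some $v\in T$ reaches all of $Z$.

Take $W=W_0\cup\{v\}$ if $h\ge2$, and $W=\{v\}$ if $h=1$. Then $|W|\le h\le k$ and $T_0\cup Z\subseteq R(W)\subseteq T$. Thus $R(W)$ is connected and contains every neighbor of $S$ in $T$, which makes $S$ a component of $D-R(W)$. ∎

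*Proof of Theorem 10.* Enumerate the nonempty sets $W$ of at most $k$ vertices, and keep those for which $R(W)$ is connected. Each component $S$ of $D-R(W)$ is closed. Its complement is connected, because every other component has a neighbor in $R(W)$. So $\delta(S)$ is a directed bond, and its size is $w(S)$.

All these components and their sizes are computed in $O(m)$ time per set $W$. By Lemma 11, the search finds an even directed bond whenever one exists. ∎

## 5. Conclusion

Detecting an even directed circuit is polynomial for the cycle matroids of digraphs and NP-complete for their duals. The forbidden minors of [5] certify that a bond matroid is not non-even. By Theorem 8, non-evenness itself has no polynomial-size, efficiently checkable certificates unless NP = coNP.

The reduction relies on joining every source to every sink, which confines one side of each bond to a single ring. This suggests asking whether EVEN DIBOND is tractable for digraphs of bounded degree, or for digraphs excluding a fixed undirected minor. We also do not know whether it is fixed-parameter tractable in the number of sinks.
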